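# Non-vanishing of character sums for primitive root densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenstra, Moree and Stevenhagen wrote the correction factors in Artin's primitive root problem as character sums, and decided when these vanish, for splitting fields that are entangled by one quadratic character. We treat arbitrary families of Galois extensions, whose entanglement may be infinite.

If the entanglement is abelian and the character sum converges absolutely, then the sum vanishes only when the conditions at finitely many explicit primes are incompatible. Otherwise the density has a lower bound in terms of the field degrees alone. Both the convergence hypothesis and the bound are sharp. Slightly weaker statements hold for every non-abelian entanglement.

As an application, we show that the smallest positive density of primes of cyclic reduction, over all elliptic curves defined over number fields of degree at most $n$, is $\exp(-\Theta(\log n/\log\log n))$. For curves with integral $j$-invariant we find the constant in the exponent.

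## 1. Introduction

Artin's primitive root conjecture concerns the primes of a number field $K$ that split completely in none of the Galois extensions $F_p=K(\zeta_p,\sqrt[p]{r})$, with $p$ ranging over the prime numbers. For squarefree $m$, write $d_m$ for the degree over $K$ of the compositum of the fields $F_p$ with $p\mid m$. Under the generalized Riemann hypothesis (GRH), the density of these primes is
$$
\delta=\sum_m \frac{\mu(m)}{d_m}. \tag{1.1}
$$
This is due to Hooley [5] for $K=\mathbf Q$; see [6] for general $K$. The same formula holds for many other families of fields [10]. If $F_p$ is the $p$-division field of an elliptic curve, it gives the density of the primes of cyclic reduction.

The series (1.1) does not show whether $\delta$ is positive. It certainly vanishes if there is an *obstruction*: a finite set of primes $p$ such that every automorphism over $K$ is the identity on one of the corresponding fields $F_p$. One would like to know that this is the only cause of vanishing, where to look for an obstruction, and how small $\delta$ can be when there is none.

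Lenstra, Moree and Stevenhagen [7] consider the case in which the Galois group $G$ of the compositum is the kernel of a quadratic character on a product of local groups. Their Theorem 3.3 expresses $\delta$ as an Euler product times a correction factor $1+\prod_pE_p$, and their Corollary 3.4 is the resulting vanishing criterion. Their Theorem 8.4 applies this to the cyclic reduction of Serre curves.

The method was extended to finitely many characters by Moree and Stevenhagen [9] and by Brau [1]. Vanishing is known to come from an obstruction for radical extensions, by Lenstra [6, Theorem 4.1], and for division fields of elliptic curves, by Campagna and Stevenhagen [2]. For radical extensions, Perucca and Shparlinski [12] bounded the non-zero correction factors in terms of $K$. All these results use that, after a finite base change, almost all of the fields $F_p$ are linearly disjoint.

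In the present paper we assume no linear disjointness at all. Our only input is the series
$$
Z(t)=\sum_{m\text{ squarefree}}\frac{t^{\omega(m)}}{d_m},
$$
where $\omega(m)$ is the number of prime factors of $m$. Thus $Z(1)<\infty$ says that (1.1) converges absolutely. In Section 2 we consider *abelian* entanglement, where $G$ is cut out by any number of characters of any order. The correction factor is then an infinite character sum, and $Z(1)<\infty$ is also the condition for its absolute convergence.

Our main result is Theorem 3.4. For abelian entanglement it states that **absolute convergence is enough**: if $Z(1)$ is finite, then $\delta$ vanishes if and only if the finitely many primes $p$ with $\sum_{m:\,p\mid m}1/d_m\ge1$ form an obstruction. If they do not, then
$$
\delta^s\cdot Z(2^{s+1}-1)\ge1\qquad\text{for all }s>0. \tag{1.2}
$$
For $s=1$ this reads
$$
\Bigl(\sum_m\frac{\mu(m)}{d_m}\Bigr)\Bigl(\sum_m\frac{3^{\omega(m)}}{d_m}\Bigr)\ge1 .
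$$
The criterion becomes false if one only assumes $Z(t)<\infty$ for all $t<1$, and there is no $s$ for which the argument $2^{s+1}-1$ can be lowered.

For arbitrary entanglement we prove the corresponding criterion when $Z(2)$ is finite, and in Section 4 we obtain (1.2) with the argument $2^{s+3}$. We do not know whether these losses are necessary. They have no asymptotic effect when $d_m$ grows like a power $m^\alpha$ with $\alpha>1$, and in Section 5 we find the smallest density that such growth permits.

The final Section 6 concerns elliptic curves over number fields of degree at most $n$, with no hypothesis on the image of Galois. We show that a non-zero density of cyclic reduction is at least $2^{-(1+o(1))L(n)}$, where
$$
L(n)=\log n/\log\log n .
$$
For integral $j$-invariant the bound improves to $2^{-(1/2+o(1))L(n)}$, which is attained. For general curves, the best constant lies between $1/2$ and $1$, and we do not determine it.

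Our inequalities are related to a recent theorem of Sambale [13]: if $k$ cosets do not cover a finite group, then they miss a fraction at least $2^{-k}$ of it. For normal subgroups, this is the limit $s\to\infty$ of our bounds. For fixed $s$ our bounds do not involve $k$, which allows us to pass to infinitely many conditions.

All results below are unconditional. GRH is needed only to interpret $\delta$ as a density of primes.

## 2. Entangled families

Let $G$ be a profinite group with Haar measure $\nu$ of total mass $1$, and let $P$ be a set of prime numbers, which only serve as labels. For each $p\in P$, suppose we are given an open normal subgroup $N_p\subset G$ and a coset $C_p$ of $N_p$. The letters $m$ and $e$ denote squarefree products of primes in $P$. We put
$$
N_m=\bigcap_{p\mid m}N_p,\qquad d_m=[G:N_m],\qquad R_m=G\setminus\bigcup_{p\mid m}C_p,\qquad \delta_m=\nu(R_m).
$$
The set of good Frobenius elements is $R=\bigcap_mR_m$, and its measure is $\delta=\inf_m\delta_m$. We call $m$ an *obstruction* if $R_m$ is empty. By compactness, $R$ is empty if and only if there is an obstruction.

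In the setting of the Introduction, $G$ is the absolute Galois group of $K$, and $C_p=N_p$ is the subgroup fixing $F_p$. We then have $\delta_m=\sum_{e\mid m}\mu(e)/d_e$, so $\delta$ is given by (1.1) whenever that series converges absolutely.

Let $c(g)$ be the number of $p\in P$ with $g\in N_p$. Expanding the product $\prod_p(1+t\cdot1_{N_p})$ gives
$$
Z(t)=\sum_m\frac{t^{\omega(m)}}{d_m}=\int_G(1+t)^{c(g)}\,dg\qquad(t>0). \tag{2.1}
$$

Write $A_p=G/N_p$, and let $a_p\in A_p$ be the element $C_p$. The numbers defined above do not change if we replace $G$ by its image in $A=\prod_pA_p$. We then have $R=G\cap\prod_pS_p$ with $S_p=A_p\setminus\{a_p\}$, as in [7].

Following [1], we call the entanglement *abelian* if this image contains $\prod_p[A_p,A_p]$. We allow it to have infinite index in $A$. Let $G^\perp$ be the group of continuous characters $\chi:A\to\mathbf C^*$ that are trivial on $G$. Each of them is a finite product $\prod_p\chi_p$ of characters of the groups $A_p$.

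**2.2. Proposition.** *Suppose that the entanglement is abelian and that $\prod_p(1-1/d_p)$ is non-zero. Let $E_{\chi,p}$ be the average value of $\chi_p$ on $S_p$. Then*
$$
\mathcal E=\sum_{\chi\in G^\perp}\prod_pE_{\chi,p}
$$
*converges absolutely if and only if $Z(1)$ is finite, and in that case $\delta=\mathcal E\cdot\prod_p(1-1/d_p)$.*

**Proof.** For a locally constant function $f$ on $A$, Fourier inversion on $A/G$ gives $\int_Gf=\sum_{\chi\in G^\perp}\int_Af\chi$. We apply this to $\prod_{p\mid m}1_{S_p}$ and to $\prod_{p\mid m}(1+1_{\{1\}})$, and find
$$
\delta_m=\prod_{p\mid m}\Bigl(1-\frac1{d_p}\Bigr)\sum_\chi\prod_pE_{\chi,p},
\qquad
\sum_{e\mid m}\frac1{d_e}=\prod_{p\mid m}\Bigl(1+\frac1{d_p}\Bigr)\sum_\chi\prod_{\chi_p\ne1}\frac1{d_p+1}.
$$
Here $\chi$ ranges over the elements of $G^\perp$ with $\chi_p=1$ for $p\nmid m$. For $\chi_p\neq1$ we have $E_{\chi,p}=-\chi_p(a_p)/(d_p-1)$. As $\prod_p(d_p+1)/(d_p-1)$ converges, both assertions follow on letting $m$ exhaust $P$. $\square$

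For $\#G^\perp=2$ this is the formula of [7]. When $G^\perp$ is infinite, the density can vanish without any obstruction.

**2.3. Example.** Let $p_0,p_1,\dots$ be the sequence of primes, and take $K=\mathbf Q$ and
$$
F_{p_0}=\mathbf Q(\sqrt{p_0}),\qquad F_{p_j}=\mathbf Q(\sqrt{p_1},\dots,\sqrt{p_{j-1}},\sqrt{p_0p_j})\quad(j\ge1).
$$
An automorphism is non-trivial on each of $F_{p_0},\dots,F_{p_k}$ if and only if it moves $\sqrt{p_0}$ and fixes $\sqrt{p_1},\dots,\sqrt{p_k}$. If $p_j$ is the largest prime factor of $m$, we have $d_m\ge2^j$. For $P=\{p_0,\dots,p_k\}$ this gives
$$
\delta=2^{-k-1},\qquad Z(t)\le1+t\sum_{j=0}^k\Bigl(\frac{1+t}2\Bigr)^j .
$$
In particular, $\delta^sZ(t)$ tends to $0$ as $k\to\infty$ whenever $s>0$ and $0<t<2^{s+1}-1$. The full infinite family has $\delta=0$, although it has no obstruction and $Z(t)$ is finite for all $t<1$.

## 3. Non-vanishing using character sums

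Example 2.3 shows that $R$ can be very small if the subgroups $N_p$ overlap heavily. The next two lemmas give a converse: some translate of $R$ always carries a definite part of the integral (2.1).

**3.1. Lemma.** *Suppose that $P$ is finite, $R$ is non-empty, and the entanglement is abelian. Then there exists $x\in R$ with $\int_{x^{-1}R}2^{c(g)}\,dg\ge1$.*

**Proof.** As $\delta$ is positive, it suffices to prove
$$
\int_R\int_R2^{c(g^{-1}h)}\,dg\,dh\ \ge\ \delta .
$$
We may assume $G\subset A$.

We first reduce to abelian groups. Put $D_p=[A_p,A_p]$ and $A_p'=A_p/D_p\times\mathbf Z/(\#D_p)\mathbf Z$. Choose bijections $A_p\to A_p'$ that commute with the projections to $A_p/D_p$. Since $G$ is the inverse image of a subgroup of $\prod_pA_p/D_p$, the product of these bijections carries $G$ onto a subgroup of $\prod_pA_p'$. It preserves equality of coordinates, and hence both sides of the inequality. So we may assume that $A$ is abelian.

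For *every* character $\chi=\prod_p\chi_p$ of $A$, define
$$
X(\chi)=\int_G\prod_p\bigl(1-\chi_p(a_p^{-1}g_p)\bigr)\,dg .
$$
A character of $G$ has integral $0$ or $1$. On expanding the product, we see that $X(\chi)$ is a sum of roots of unity, and therefore an algebraic integer. For $\sigma\in\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ we have $\sigma X(\chi)=X(\sigma\circ\chi)$. The product of the non-zero values $X(\chi)$ is thus a non-zero rational integer. From the inequality $u^2-u\ge\log u$ for $u>0$, we obtain
$$
\sum_\chi|X(\chi)|^2\ \ge\ \sum_\chi|X(\chi)|\ \ge\ \Bigl|\sum_\chi X(\chi)\Bigr| .
$$

We evaluate the outer sums by orthogonality, writing $[\,\cdot\,]$ for the truth value of a statement. The average of $X(\chi)$ over all $\chi$ is
$$
\int_G\prod_p\bigl(1-[g_p=a_p]\bigr)\,dg=\delta .
$$
The average of $|X(\chi)|^2$ is
$$
\int_G\int_G\prod_p\bigl(1-[g_p=a_p]-[h_p=a_p]+[g_p=h_p]\bigr)\,dg\,dh .
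$$
The factor at $p$ is $0$ if $g_p$ or $h_p$ equals $a_p$, and it is $1+[g_p=h_p]$ otherwise. This average is therefore the double integral we had to bound. $\square$

For non-abelian groups this integrality is not available. We replace it by positivity, at the cost of changing $2$ into $3$.

**3.2. Lemma.** *Suppose that $P$ is finite. Then every $x\in R$ satisfies $\int_{x^{-1}R}3^{c(g)}\,dg\ge1$.*

**Proof.** Replacing each $C_p$ by $x^{-1}C_p$, we may assume $x=1$, so that $a_p\ne1$ for all $p$. Let $V_p=\mathbf C\oplus\mathbf C[A_p]$ be the sum of the trivial and the regular representation, with its standard inner product. Put
$$
v_p=\bigl(1,\ \lambda_p(1-a_p)\bigr)\in V_p ,
$$
where $\lambda_p=1/\sqrt2$ if $a_p$ has order $2$, and $\lambda_p=1$ otherwise. The function $f_p(g)=\langle gv_p,v_p\rangle$ on $A_p$ is given by
$$
f_p(g)=1+\lambda_p^2\bigl(2[g=1]-[g=a_p]-[g=a_p^{-1}]\bigr).
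$$
It takes the value $2$ or $3$ at the identity, $0$ at $a_p^{\pm1}$, and $1$ elsewhere. Hence $f=\prod_pf_p$, viewed on $G$, vanishes outside $R$ and satisfies $0\le f\le3^c$.

Let $v=\bigotimes_pv_p$, and let $\Pi$ be the orthogonal projection of $\bigotimes_pV_p$ onto its $G$-invariants. Then $\int_Gf=\langle\Pi v,v\rangle=\|\Pi v\|^2$. The invariant unit vector $\bigotimes_p(1,0)$ has inner product $1$ with $v$, so $\|\Pi v\|\ge1$. $\square$

To treat both cases at once, let $\theta\in\{2,3\}$, where *the value $\theta=2$ is allowed only if the entanglement is abelian*. Call a prime $p\in P$ *critical* if
$$
\sum_{e:\ p\nmid e}\frac{(\theta-1)^{\omega(e)}}{d_{ep}}\ge1 . \tag{3.3}
$$

**3.4. Theorem.** *Suppose that $Z(\theta-1)$ is finite. Then there are only finitely many critical primes, and $\delta$ vanishes if and only if their product is an obstruction. If it is not, we have*
$$
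\delta^s\cdot Z(\theta^{s+1}-1)\ge1\qquad\text{for all }s>0 .
$$

**Proof.** The sum in (3.3) is at most $\sum_{m\ge p}(\theta-1)^{\omega(m)}/d_m$, which tends to $0$ as $p\to\infty$. So the critical primes are finite in number.

Let $c_m(g)$ be the number of $p\mid m$ with $g\in N_p$. If $m$ is not an obstruction, we apply Lemma 3.1 or 3.2 to the primes dividing $m$. This yields a set $T_m=x^{-1}R_m$, with $x\in R_m$, such that
$$
\nu(T_m)=\delta_m,\qquad\int_{T_m}\theta^{c_m(g)}\,dg\ge1 . \tag{3.5}
$$

Suppose there is an obstruction. Take one that is minimal for divisibility, and write it as $mp$, with $p$ any of its prime factors. Then $R_m$ is non-empty and contained in $C_p$, so $T_m$ is contained in $N_p$. By (3.5), we have
$$
1\le\int_{N_p}\theta^{c_m(g)}\,dg=\sum_{e\mid m}\frac{(\theta-1)^{\omega(e)}}{d_{ep}} . \tag{3.6}
$$
Thus $p$ is critical. It follows that the product of the critical primes is an obstruction, and that $\delta=0$.

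Suppose there is no obstruction. Then $\int_{T_m}\theta^c\ge1$ holds for every $m$. By (2.1), the function $\theta^c$ is integrable. Its integral over a set of sufficiently small measure is therefore less than $1$, and we conclude that $\delta=\inf_m\nu(T_m)$ is positive. Hölder's inequality gives
$$
1\le\Bigl(\int_{T_m}\theta^c\Bigr)^{s+1}\le\delta_m^s\int_G\theta^{(s+1)c}=\delta_m^s\cdot Z(\theta^{s+1}-1),
$$
and we take the infimum over $m$. $\square$

For primes in arithmetic progressions and for near-primitive roots, as in [7, Sections 5 and 6], one imposes a different Frobenius condition at finitely many primes. This amounts to leaving these primes out of $P$ and intersecting $R$ with an open set.

**3.7. Corollary.** *Suppose that $Z(\theta-1)$ is finite. Then for every open subset $U\subset G$, the set $U\cap R$ is empty or has positive measure.*

**Proof.** We may take $U=xH$, with $x\in R$ and $H$ an open normal subgroup. The set $R$ is a union of cosets of $N=\bigcap_pN_p$, so it has the same relative measure in $xH$ as in $xHN$. By compactness, $HN$ contains some $N_m$. We may therefore take $U=xN_m$.

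Now apply Theorem 3.4 to the group $N_m$ and those sets $N_m\cap x^{-1}C_p$ that are non-empty. Their union misses $1$, and the associated series is at most $d_mZ(t)$. Only primes $p\nmid m$ occur. If the original entanglement is abelian, then the image of $N_m$ contains $\prod_{p\nmid m}[A_p,A_p]$, so the new entanglement is abelian too. $\square$

**3.8. Remarks.**

**1.** Example 2.3 has abelian entanglement. It shows that for $\theta=2$, neither the argument of $Z$ in the hypothesis of Theorem 3.4 nor the one in its conclusion can be lowered.

**2.** If $C_p=N_p$ for all $p$, then Theorem 3.4 also holds with $\theta=2$ whenever every $A_p$ has abelian Sylow subgroups, whatever the entanglement. Indeed, take $G\subset A$, and choose a Sylow pro-$\ell$-subgroup $G_\ell$ for each prime $\ell$. These groups are abelian, and $d_m=\prod_\ell[G_\ell:G_\ell\cap N_m]$. So the abelian group $\prod_\ell G_\ell$, with the subgroups $\prod_\ell(G_\ell\cap N_p)$, has the same $d_m$ and $\delta_m$ as $G$. We have not been able to prove the theorem with $\theta=2$ for all groups.

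**3.** Products of factors $1-\chi$, and their integrality properties, were used by Szegedy [15] and by Lettl and Sun [8] to study coverings of abelian groups. Lemma 3.1 combines this with an average over all choices of characters. The use of a positive definite function in Lemma 3.2 follows the idea of Delsarte's bound [3].

## 4. Non-abelian entanglement

For large $s$, the loss from $2^{s+1}$ to $3^{s+1}$ in Theorem 3.4 can be reduced to a constant factor. For this we replace characters by anticommuting matrices.

**4.1. Theorem.** *Let $s>0$. If there is no obstruction, then $\delta\ge Z(2^{s+3})^{-1/s}$.*

**Proof.** It suffices to prove this for each $\delta_m$. We may therefore assume that $P$ and $G$ are finite, and that $\delta>0$.

For $p\in P$, consider the real Clifford algebra with generators $\gamma_u$ for $u\in A_p$, subject to $\gamma_u^2=1$ and $\gamma_u\gamma_v=-\gamma_v\gamma_u$ for $u\ne v$. Let it act on itself by left multiplication. On the basis of monomials, each $\gamma_u$ is a signed permutation matrix with square $1$. The matrices $1\pm\gamma_u$ are thus symmetric and positive semidefinite. Let $\tau$ denote the trace divided by the dimension; it picks out the coefficient of $1$. We have
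$$
\tau\bigl((1-\gamma_u)(1+\gamma_v)\bigr)=1-[u=v].
$$
We also need the value of
$$
\tau\bigl((1-\gamma_u)(1+\gamma_v)(1-\gamma_{u'})(1+\gamma_{v'})\bigr).
$$
If $\{u,u'\}$ meets $\{v,v'\}$, it is $0$, because two cyclically adjacent factors have product $0$. Otherwise, expansion shows that it equals
$$
1+[u=u']+[v=v']-[u=u'][v=v'] .
$$
This is $2$ if $u=u'$ or $v=v'$, and $1$ if neither holds.

Now form the positive semidefinite matrices
$$
M=\int_G\bigotimes_p(1-\gamma_{gC_p})\,dg,\qquad M'=\int_G\bigotimes_p(1+\gamma_{hN_p})\,dh .
$$
The equality $gC_p=hN_p$ means $g^{-1}h\in C_p$, so we have $\tau(MM')=\delta$. As $MM'$ has real eigenvalues, it follows that $\delta^2\le\tau(MM'MM')$.

The last trace is an integral over four variables $g,h,g',h'$. Substituting $x=g^{-1}g'$, $y=h^{-1}h'$ and $z=g^{-1}h$, we obtain
$$
\delta^2\le\int_G\int_Gf(x,y)\,w(x,y)\,dx\,dy, \tag{4.2}
$$
where
$$
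f(x,y)=\nu\{z:\ z,\ x^{-1}z,\ zy,\ x^{-1}zy\in R\},\qquad
w(x,y)=2^{\#\{p\,:\ x\in N_p\text{ or }y\in N_p\}} .
$$
Clearly $f\le\delta$. Dropping the last of the four conditions shows that $\iint f\le\delta^3$.

Put $q=s+2$ and $q'=q/(q-1)$. These two bounds give $\|f\|_{q'}\le\delta^{3-2/q}$. Applying Hölder's inequality to (4.2), we find $1\le\delta^s\iint w^q$. Finally, we have
$$
w(x,y)^q\le\prod_p\bigl(1+2^q[x\in N_p]+2^q[y\in N_p]\bigr).
$$
In view of $d_{me}\le d_md_e$, integration yields
$$
\iint w^q\le\sum_{\gcd(m,e)=1}\frac{2^{q\omega(me)}}{d_md_e}\le Z(2^{q+1}). \qquad\square
$$

## 5. Families of polynomial growth

In arithmetic situations, a lower bound for the degrees $d_m$ is often much easier to obtain than a description of the Galois group. If we have $d_m\gg m^\alpha$ for some $\alpha>1$, then $Z(t)$ is finite for all $t$, and all of the preceding results apply. For Artin's problem over a number field, the degree bound $d_m\gg m\phi(m)$ thus already implies that vanishing comes from an obstruction.

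The theorems apply equally to a family such as $F_p=K(E[pp'])$, with $E$ an elliptic curve without complex multiplication and $p'$ the prime following $p$. Its entanglement is infinite and non-abelian.

The dependence of $\delta$ on the constant in the degree bound can be determined precisely.

**5.1. Theorem.** *Fix $\alpha>1$. Among all families that have no obstruction and satisfy $d_m\ge m^\alpha/n$ for all $m$, the infimum of $\delta$ is*
$$
2^{-(1/\alpha+o(1))L(n)}\qquad(n\to\infty).
$$

**Proof.** For such a family we have
$$
\log Z(t)\le\log n+\sum_p\log(1+tp^{-\alpha})\le\log n+\int_0^\infty\log(1+tu^{-\alpha})\,du=\log n+O_\alpha(t^{1/\alpha}).
$$
Choose $t=L(n)^\alpha$ and $s=\log_2t-3$. Then $\log Z(t)\le(1+o(1))\log n$ and $s\log2\sim\alpha\log\log n$. Theorem 4.1 gives
$$
\log_2(1/\delta)\le\frac{\log Z(t)}{s\log2}\le(1/\alpha+o(1))L(n).
$$

Conversely, let $y$ be the largest prime with $\prod_{p\le y}p^\alpha\le n$. Let $A_p$ be cyclic, of order $2$ for $p\le y$ and of order $\lceil p^\alpha\rceil$ for $p>y$. For $G=\prod_pA_p$ we have $d_m\ge m^\alpha/n$ and $0<\delta\le2^{-\pi(y)}$. The prime number theorem gives $\pi(y)\sim L(n)/\alpha$. $\square$

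## 6. Cyclic reduction of elliptic curves

Let $E$ be an elliptic curve over a number field $K$ of degree at most $n$. We take $F_p=K(E[p])$ for all primes $p$, and write $\delta(E/K)$ for the resulting value of $\delta$. Under GRH, this is the density of the primes of $K$ at which $E$ has cyclic reduction [2, Section 2].

The Weil pairing shows that $K(E[m])$ contains $\zeta_m$, so we have
$$
d_m\ge\phi(m)/n . \tag{6.1}
$$
This bound is uniform in $E$, but it just fails to make $Z(t)$ converge. We need a separate estimate for the large primes.

It rests on the following result, which is the main step in Parent's bound for torsion [11, Section 1, in particular 1.5–1.7]. *Let an elliptic curve over a number field of degree $D$ have a rational point $Q$ of prime order $p>3$. Suppose that at every place above $3$ the reduction is split multiplicative, and $Q$ does not reduce into the identity component of the Néron model. Then $p<65(2D)^6$.*

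**6.2. Lemma.** *For $x\ge3$ we have $\sum_{p>x}1/d_p\ll n^2x^{-1/7}$, with an absolute implied constant.*

**Proof.** Replacing $K$ by $K(E[4])$ multiplies its degree by at most $96$ and does not increase any $d_p$. We may therefore assume that $E$ is semistable at all places of odd residue characteristic.

For $D\ge1$, let $\mathcal P(D)$ be the set of primes $p>3$ for which $E$ has a point $Q$ of order $p$ with $[K(Q):\mathbf Q]\le D$. We first show that $\#\mathcal P(D)\ll D^6$.

Suppose that $E$ has good reduction at some place above $3$, with residue field $k$. Then each $p\in\mathcal P(D)$ divides $\#E(k')$ for an extension $k'$ of $k$ with at most $3^D$ elements. There are at most $D$ such group orders, and each has $O(D)$ prime factors.

Suppose instead that the reduction is multiplicative at all places above $3$. Discard the $O(D^2)$ primes dividing $\prod_{1\le j\le D}(9^j-1)$, and let $p$ be any other prime in $\mathcal P(D)$. At a place of $K(Q)$ above $3$, the identity component of the special fibre has $3^j\pm1$ rational points for some $j\le D$. The reduction of $Q$ has order $p$, so it lies outside this component. The component group then has a rational point of order $p>2$, which forces the reduction to be split. Parent's result gives $p<65(2D)^6$, and the claim follows.

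Next we show that every prime $p>3$ outside $\mathcal P(D)$ satisfies
$$
d_p\ge(p-1)D/n^2,\qquad\text{provided that }D\le p. \tag{6.3}
$$
Let $v$ be the normalized valuation at a place of $K$ above $p$, so that $v(p)\le n$.

If the reduction at $v$ is supersingular, then $E[p]$ lies in the formal group. The parameters of its $p^2-1$ non-zero points have positive valuations with sum $v(p)$. One of these is at most $n/(p^2-1)$, so the ramification index of $F_p/K$ at $v$ is at least $(p^2-1)/n$. This implies (6.3).

If the reduction is ordinary or multiplicative, then the inertia group at $v$ acts trivially on a quotient of $E[p]$ of order $p$ [14, §§1.11–1.12]. Its image under the determinant is cyclic of order at least $(p-1)/n$. So $\mathrm{Gal}(F_p/K)$ contains an element of order at least $(p-1)/n$ with eigenvalue $1$. This element fixes a point $Q$ of order $p$, and we find
$$
D<[K(Q):\mathbf Q]\le n^2d_p/(p-1).
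$$
This again gives (6.3).

Now consider the primes in an interval $(X,2X]$ with $X\ge3$, and take $D=X^{1/7}$. By (6.1), the $O(X^{6/7})$ primes in $\mathcal P(D)$ contribute $O(nX^{-1/7})$ to the sum. By (6.3), the others contribute $O(n^2X^{-1/7})$. Summing over $X=x,2x,4x,\dots$ finishes the proof. $\square$

**6.4. Theorem.** *Let $E$ be an elliptic curve over a number field $K$ of degree at most $n$. The following statements hold uniformly in $E$ and $K$, with $o(1)$ referring to $n\to\infty$.*

(a) *The density $\delta(E/K)$ vanishes if and only if there is an obstruction whose prime factors are all $O(n\log^2(2n))$.*

(b) *If $\delta(E/K)\ne0$, then $\delta(E/K)\ge2^{-(1+o(1))L(n)}$.*

(c) *If $\delta(E/K)\ne0$ and $j(E)$ is an algebraic integer, then $\delta(E/K)\ge2^{-(1/2+o(1))L(n)}$.*

*Conversely, for every large $n$ there is a field $K$ of degree at most $n$ over which the curve $E:y^2=x^3+2x$ has $\delta(E/K)=2^{-(1/2+o(1))L(n)}$.*

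**Proof.** (a) For a fixed curve, we have $d_m\gg m^{3/2}$ by Serre's open image theorem and its analogue for complex multiplication [14, §§4.4–4.5]. So Theorem 3.4 applies with $\theta=3$, and $\delta(E/K)=0$ implies that there is an obstruction. Let $p$ be the largest prime factor of a minimal one. From (3.6), (6.1) and Mertens' theorem we obtain
$$
1\le\frac n{p-1}\prod_{\ell<p\text{ prime}}\Bigl(1+\frac2{\ell-1}\Bigr)\ll\frac{n\log^2p}p .
$$
Hence $p\ll n\log^2(2n)$.

(b) Let $P$ be the set of primes up to $x=n^{28}$. For this subfamily, (6.1) gives
$$
\log Z(t)\le\log n+\sum_{p\le x}\frac t{p-1}=\log n+O(t\log\log n).
$$
Apply Theorem 4.1 with $2^{s+3}=t=\log n/(\log\log n)^2$. As in the proof of Theorem 5.1, we find that the automorphisms that are non-trivial on every $F_p$ with $p\le x$ have measure at least $2^{-(1+o(1))L(n)}=n^{-o(1)}$. By Lemma 6.2, the conditions at the remaining primes remove a set of measure $O(n^{-2})$.

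(c) Hindry and Silverman [4] proved that an elliptic curve with integral $j$-invariant has $O(D\log2D)$ torsion points over a number field of degree $D$, with an absolute constant. We apply this to $K(E[m])$, which has degree at most $nd_m$ and over which $E$ has at least $m^2$ torsion points. For each $\alpha\in(1,2)$ we obtain $d_m\gg_\alpha m^\alpha/n$. Now use Theorem 5.1, and let $\alpha$ tend to $2$.

For the last statement, note that the given curve has complex multiplication by $\mathcal O=\mathbf Z[i]$. Over $k=\mathbf Q(i)$, the image of Galois is open in $\widehat{\mathcal O}^{\,*}$ [14, §4.5]. For some $b\ge2$, its image in $\prod_p(\mathcal O/p\mathcal O)^*$ therefore has the form
$$
G_0\times\prod_{p>b}(\mathcal O/p\mathcal O)^*,\qquad G_0\subset\prod_{p\le b}(\mathcal O/p\mathcal O)^* .
$$
We have $k(E[2])=\mathbf Q(\zeta_8)$. There is an automorphism over $k$ that sends $\zeta_8$ to $\zeta_8^5$ and inverts $\zeta_p$ for all odd $p$. So $G_0$ contains an element without trivial coordinates.

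Let $z$ be the largest prime with $\prod_{p\le z}p^2\le n$, and let $K$ be the fixed field of
$$
G_0\times\prod_{b<p\le z}\{\pm1\}\times\prod_{p>z}(\mathcal O/p\mathcal O)^* .
$$
Then $[K:\mathbf Q]\le n$ and $\delta(E/K)\asymp2^{-\pi(z)}$. The prime number theorem gives $\pi(z)\sim L(n)/2$. $\square$

**6.5. Remark.** The integrality of $j(E)$ enters the proof of (c) only through the bound on torsion. A bound $O_\varepsilon(D^{1+\varepsilon})$ for the torsion of all elliptic curves over fields of degree $D$ would give the optimal constant $1/2$ in (b) as well.
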